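# A short proof of the tensor product and internal hom theorem for noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov proved that, for every von Neumann algebra $M$, multiplication identifies $L_a(M)\otimes_M L_b(M)$ with $L_{a+b}(M)$, and $L_a(M)$ with $\operatorname{Hom}_M(L_b(M),L_{a+b}(M))$. Here $L_a=L^{1/a}$, both constructions are purely algebraic, and both identifications are isometric. We give a shorter proof, for all complex $a$ and $b$ with nonnegative real part. The first statement follows from one support projection. By the tensor-hom adjunction it reduces the second statement to maps defined on the Hilbert space $L_{1/2}(M)$. These are handled by an orthogonal projection and a Pythagorean inequality. We use neither the Junge–Sherman description of bounded module maps, nor the duality of $L_p$-spaces, nor a reduction to $\sigma$-finite algebras.

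## 1 Introduction.

1.1 Spaces are indexed by reciprocal exponents, as in Pavlov [8]. Thus $L_0(M)=M$, the space $L_{1/2}(M)$ is a Hilbert space, and $L_1(M)$ is the predual of $M$.

1.2 By Hölder's inequality, multiplication is a contractive bilinear map $L_a(M)\times L_b(M)\to L_{a+b}(M)$. The following result [8, Theorem 1.8] says that this map determines its target from the two factors, and its first factor from the other two spaces.

1.3 **Theorem.** Let $M$ be a von Neumann algebra and let $a,b\in\mathbf C_{\Re\ge0}$. The maps
$$L_a(M)\otimes_M L_b(M)\to L_{a+b}(M),\qquad x\otimes y\mapsto xy,$$
$$L_a(M)\to\operatorname{Hom}_M(L_b(M),L_{a+b}(M)),\qquad x\mapsto(y\mapsto xy),$$
are isometric isomorphisms of (quasi)Banach $M$-$M$-bimodules. The tensor product is not completed, and the homomorphisms are not assumed to be continuous.

1.4 The simplification comes from proving the two halves together. Once the first half is known, the set of indices $b$ for which the second half holds for all $a$ is closed under addition and under passing to summands. Every $b$ is a summand of a multiple of $1/2$, so only $b=1/2$ needs a proof. In that case the domain is a Hilbert space, and closed submodules have orthogonal projections.

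## 2 Notation and terminology.

2.1 We fix an arbitrary von Neumann algebra $M$ and write $L_a$ for $L_a(M)$ and $H$ for $L_{1/2}$. The indices $a$, $b$, $c$ belong to $\mathbf C_{\Re\ge0}$, the set of complex numbers with nonnegative real part. We put $|x|=(x^*x)^{1/2}$ and write $\chi_S$ for the indicator function of a set $S$.

2.2 The space $\operatorname{Hom}_M(L_b,L_c)$ consists of all homomorphisms of right $M$-modules. It is a bimodule via $(mT)(y)=mT(y)$ and $(Tm)(y)=T(my)$. We set $\|T\|=\sup_{\|y\|\le1}\|T(y)\|\in[0,\infty]$. The second map of Theorem 1.3 is denoted by $\lambda_{a,b}$. Both maps of the theorem are bimodule maps by associativity.

2.3 For $r\ge1$, an *$r$-norm* is a quasinorm whose $(1/r)$th power is subadditive. In particular, it is continuous. Let $r=\max(1,\Re(a+b))$. For $t\in L_a\otimes_{\mathbf C}L_b$ put $\|t\|=\sup_B\|B(t)\|$, where $B$ runs over the linear maps into $r$-normed spaces such that $\|B(x\otimes y)\|\le\|x\|\,\|y\|$ for all $x$ and $y$. As in [8, 7.20–7.21], the space $L_a\otimes_M L_b$ carries the quotient of this projective $r$-seminorm. By definition it satisfies $\|x\otimes y\|\le\|x\|\,\|y\|$.

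## 3 History of the theorem.

3.1 Haagerup [1] constructed the spaces $L_a$, Terp [3] developed their theory, and Yamagami [5] treated complex indices. Junge and Sherman [7, Theorem 1.5] proved that bounded module maps $L_b\to L_{a+b}$ are left multiplications, extending results in [3] and [5]. Pavlov [8] removed the boundedness assumption and proved the tensor product statement. Automatic continuity was later also studied by Alaminos, Extremera, Godoy, and Villena [9].

3.2 In [8] the tensor product statement is derived from a Douglas lemma for measurable operators, its graded version, the cyclicity of finitely generated submodules, and a rank 1 theorem. The internal hom statement is derived from automatic continuity and the theorem of Junge and Sherman. The proof of that theorem passes to a limit twice, first for $\sigma$-finite algebras and then in general. It rests on three further results [7, Lemmas 1.2–1.4]:

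- the density of $h^bM$ in the corner of $L_b$ cut out by the support of $h$, proved by $L_p$-duality and induction;
- a comparison of the strong topologies induced on $M$ by the different spaces $L_b$;
- a convergence theorem for bounded nets with increasing supports, proved using reflexivity, operator monotonicity of roots, and continuity of the power maps.

Below, a single matrix computation replaces the chain of lemmas leading to the tensor product statement. The adjunction removes the need for the first two results in the list. The inequality of 5.9 replaces the third, and no reduction to $\sigma$-finite algebras is needed.

3.3 Several ingredients are borrowed.

- The factorization in 5.1 and the norm computation in 5.7 are standard and also appear in [8].
- The argument in 5.4 is a matrix version of the support argument in [8, 7.18], in the form of the equational criterion for flatness.
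- The proof of 5.11 is Pavlov's automatic continuity argument, specialized to a Hilbert space.
- The idea of finding a contraction $p$ for which $Tp$ is a multiplication, and then cutting by spectral projections, is due to Junge and Sherman. We obtain $p$ by the classical device of projecting onto a graph, which goes back to von Neumann and Stone.
- Inequalities such as 5.9 are familiar in the subject. The doubling of exponents in its proof is taken from [7, Lemma 1.3].
- Approximation by nearly norming elements, as in 5.16, is the pattern of the classical uniform convexity proof of $L_p$-duality.

What appears to be new is the reduction to $b=1/2$ and the resulting proof by approximation in norm.

## 4 Noncommutative $L_a$-spaces.

4.1 This section lists everything we use about the spaces $L_a$. For real indices see Terp [3, Chapters I and II] and Fack and Kosaki [4, Lemma 4.8 and Theorem 4.9]; there is a summary in Raynaud and Xu [6, Section 1]. For complex indices see Yamagami [5].

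4.2 **Construction.** Let $\hat M$ be the core of $M$, with its dual action $\theta$ and its trace $\tau$, which satisfies $\tau\circ\theta_s=e^{-s}\tau$. Let $\bar M$ be the $*$-algebra of $\tau$-measurable operators. Then
$$L_a=\{x\in\bar M\mid \theta_s(x)=e^{-sa}x\text{ for all }s\in\mathbf R\}.$$
We have $L_0=M$ and $L_aL_b\subset L_{a+b}$. The space $L_1$ is identified with $M_*$, as an ordered bimodule, by the pairing $\operatorname{tr}(hm)$. If $\Re a=0$, then $L_a$ lies in $\hat M$, carries the operator norm, and contains a unitary.

For $h\in L_1^+$ the functional calculus defines $h^c\in L_c$, with the convention $0^c=0$. If $\Re a>0$, the polar decomposition writes each $x\in L_a$ as
$$x=uh^a,\qquad h=|x|^{1/\Re a}\in L_1^+,$$
where $u\in M$ is a partial isometry and $u^*u$ is the support of $h$. The quasinorm is $\|x\|=(\operatorname{tr}h)^{\Re a}$. For $h\ne0$ and every $c$ we therefore have
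$$\|uh^c\|=\|h^c\|=(\operatorname{tr}h)^{\Re c}.\tag{1}$$
The quasinorm of $x\in L_a$ depends only on $|x|$ and $\Re a$. It satisfies $\|x^*\|=\|x\|$ and $\|x^*x\|=\|x\|^2$.

4.3 **Hölder's inequality and completeness.** The space $L_a$ is a complete $\max(1,\Re a)$-normed space, and $\|xy\|\le\|x\|\,\|y\|$ for $x\in L_a$ and $y\in L_b$. The complex case follows from the real one, because multiplication on either side by a unitary of imaginary degree preserves the quasinorm.

4.4 **The standard form.** The space $H$ is a Hilbert space. Left and right multiplication are a faithful normal $*$-representation and a faithful normal $*$-antirepresentation of $M$ on $H$, and their images are commutants of each other. This is Tomita's commutation theorem, in the form given in [3, Chapter II].

## 5 The tensor product and the internal hom.

5.1 **Factorization lemma.** Every $z\in L_{a+b}$ is a product $xy$ with $x\in L_a$, $y\in L_b$, and $\|x\|\,\|y\|=\|z\|$.

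5.2 *Proof.* We may assume $z\neq0$. If $\Re(a+b)>0$, write $z=uh^{a+b}$, take $x=uh^a$ and $y=h^b$, and apply (1). Otherwise take a unitary $y\in L_b$ and put $x=zy^*$. ∎

5.3 **Tensor product theorem.** Multiplication $L_a\otimes_M L_b\to L_{a+b}$ is an isometric bijection.

5.4 *Proof.* It is surjective by 5.1. To prove injectivity, suppose $\sum_{i=1}^n x_iy_i=0$. Let $X$ and $Y$ be the $n\times n$ matrices over $\bar M$ with first row $(x_i)$ and first column $(y_i)$ respectively, and with zeros elsewhere. Let $P\in\operatorname{Mat}_n(\hat M)$ be the projection onto the closure of the range of the measurable operator $Y$. Then $PY=Y$, and $XY=0$ implies $XP=0$. Since $\theta_s(Y)$ is a nonzero scalar multiple of $Y$, we have $\theta_s(P)=P$. Hence the entries of $P$ lie in $M$ and can be moved across the tensor sign:
$$\sum_i x_i\otimes y_i=\sum_{i,j}x_i\otimes P_{ij}y_j=\sum_j\Bigl(\sum_i x_iP_{ij}\Bigr)\otimes y_j=0.$$

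5.5 Now let a tensor $t$ have image $z$, and factor $z=xy$ as in 5.1. Injectivity gives $t=x\otimes y$, so $\|t\|\le\|x\|\,\|y\|=\|z\|$. By 4.3, multiplication is one of the maps $B$ allowed in 2.3, so $\|z\|\le\|t\|$. ∎

5.6 We turn to the internal hom, starting with three short lemmas.

5.7 **Norm lemma.** We have $\|\lambda_{a,b}(x)\|=\|x\|$ for all $x\in L_a$. In particular, $\lambda_{a,b}$ is injective.

5.8 *Proof.* Hölder's inequality gives $\|\lambda_{a,b}(x)\|\le\|x\|$. Let $x\ne0$. If $\Re a>0$, write $x=uh^a$. By (1), the nonzero element $y=h^b$ satisfies $\|xy\|=\|x\|\,\|y\|$.

If $\Re a=0$, let $0<t<\|x\|$. The projection $e=\chi_{[t,\infty)}(|x|)\in M$ is nonzero and equals $g|x|$ for some $g\in M$ with $\|g\|\le1/t$. Take a nonzero $h\in L_1^+$ supported under $e$, and put $y=h^b$. Then $y=g|x|y$, so $t\|y\|\le\||x|y\|=\|xy\|$. Let $t$ tend to $\|x\|$. ∎

5.9 **Pythagorean lemma.** If $\Re a>0$, there is a number $q>0$ such that, for every $x\in L_a$ and every projection $e\in M$,
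$$\|xe\|^q+\|x(1-e)\|^q\le\|x\|^q.$$

5.10 *Proof.* Choose an integer $n\ge0$ with $2^n\Re a\ge1/2$, and put $q=2^{n+1}$. Assume $\|x\|=1$ and write $x=uh^a$, so that $\operatorname{tr}h=1$ and $\|xe\|=\|h^{\Re a}e\|$. For $s>0$ we have $\|h^se\|^2=\|eh^{2s}e\|\le\|h^{2s}e\|$. Applying this $n$ times, and then Hölder's inequality and (1), we get
$$\|xe\|^{2^n}\le\|h^{2^n\Re a}e\|\le\|h^{1/2}e\|.\tag{2}$$
The same holds for $1-e$. Square and add, using $\|h^{1/2}e\|^2+\|h^{1/2}(1-e)\|^2=1$ in $H$. ∎

5.11 **Automatic continuity lemma.** Every $T\in\operatorname{Hom}_M(H,L_c)$ is bounded.

5.12 *Proof.* Otherwise there are $\xi_n\in H$ with $\|\xi_n\|\le2^{-n}$ and $\|T(\xi_n)\|\ge n$. The series $\sum_n\xi_n\xi_n^*$ converges in $L_1^+$. Let $\eta\in H$ be the square root of its sum. For $m\in M$ we have
$$\|m\xi_n\|^2=\operatorname{tr}(m\xi_n\xi_n^*m^*)\le\operatorname{tr}(m\eta^2m^*)=\|m\eta\|^2.$$
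Thus $m\eta\mapsto m\xi_n$ extends to a contraction of $H$ that vanishes on $(M\eta)^\perp$ and commutes with the left action. By 4.4 it is right multiplication by a contraction $m_n\in M$. Hence $\xi_n=\eta m_n$, and $\|T(\xi_n)\|=\|T(\eta)m_n\|\le\|T(\eta)\|$ for all $n$, a contradiction. ∎

5.13 **Hilbert space theorem.** The map $\lambda=\lambda_{a,1/2}$ is surjective for every $a$.

5.14 *Proof.* Let $T\in\operatorname{Hom}_M(H,L_{a+1/2})$. It is bounded by 5.11. If $\Re a=0$, choose a unitary $u\in L_a$. By 4.4, the operator $\xi\mapsto u^*T(\xi)$ on $H$ is left multiplication by some $m\in M$, so $T=\lambda(um)$.

Assume from now on that $\Re a>0$. Call a projection $e\in M$ *good* if $Te$ lies in the image of $\lambda$. We claim that every projection $f\in M$ satisfies
$$\|Tf\|=\sup\{\|Te\|\mid e\le f,\ e\text{ good}\}.\tag{3}$$

5.15 To see this, let $\xi\in fH$. By 5.1 we can write $T(\xi)=k\eta$ with $k\in L_a$ and $\eta\in H$. The set
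$$K=\{(\zeta,\zeta')\in fH\oplus H\mid T(\zeta)=k\zeta'\}$$
is a closed right submodule of $H\oplus H$ containing $(\xi,\eta)$. The orthogonal projection $Q$ onto $K$ commutes with the right action, so by 4.4 it is a $2\times2$ matrix over $M$. Write $Q(\zeta,0)=(p\zeta,p'\zeta)$ with $p,p'\in M$ and $0\le p\le1$. Since $Q$ takes values in $K$, we have
$$fp=p,\qquad Tp=\lambda(kp').$$
The projections $e_n=\chi_{[1/n,1]}(p)$ belong to $pM$. They are therefore good and lie under $f$.

If $p\zeta=0$, then $\|Q(\zeta,0)\|^2=\langle p\zeta,\zeta\rangle=0$, so $(\zeta,0)$ is orthogonal to $K$ and in particular to $(\xi,\eta)$. Thus $\xi$ is orthogonal to the kernel of $p$, which means that $e_n\xi\to\xi$. It follows that $\|T(\xi)\|\le\sup_n\|Te_n\|\,\|\xi\|$. This proves the inequality $\le$ in (3). The reverse inequality holds because $Te=Tfe$.

5.16 Let $e$ and $e'\le1-e$ be good. Then $T(e+e')=\lambda(x)$ for some $x\in L_a$, and hence $Te=\lambda(xe)$ and $Te'=\lambda(x(1-e))$. By 5.7 and 5.9,
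$$\|Te\|^q+\|Te'\|^q\le\|x\|^q=\|T(e+e')\|^q\le\|T\|^q.$$
Taking the supremum over $e'$ and applying (3) with $f=1-e$, we obtain
$$\|T-Te\|^q\le\|T\|^q-\|Te\|^q.$$
By (3) with $f=1$, a suitable good $e$ makes the right side arbitrarily small. So $T$ is a norm limit of elements of the image of $\lambda$. This image is closed, because $\lambda$ is isometric and $L_a$ is complete. ∎

5.17 **Internal hom theorem.** The map $\lambda_{a,b}$ is an isometric bijection for all $a$ and $b$.

5.18 *Proof.* By 5.7 only surjectivity remains. Theorem 5.3 and the universal property of the algebraic tensor product give a bijection
$$\operatorname{Hom}_M(L_{b+c},L_{a+b+c})\to\operatorname{Hom}_M\bigl(L_b,\operatorname{Hom}_M(L_c,L_{a+b+c})\bigr),$$
which sends $S$ to $y\mapsto(w\mapsto S(yw))$. For $x\in L_a$ it takes $\lambda_{a,b+c}(x)$ to $\lambda_{a+b,c}\circ\lambda_{a,b}(x)$. Since $\lambda_{a+b,c}$ is an injective module map, this has two consequences.

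(i) *If $\lambda_{a,b}$ and $\lambda_{a+b,c}$ are surjective, so is $\lambda_{a,b+c}$.* Indeed, $\lambda_{a+b,c}$ is then an isomorphism. Every element of the right side is thus $\lambda_{a+b,c}\circ T$ for some $T\in\operatorname{Hom}_M(L_b,L_{a+b})$, and $T=\lambda_{a,b}(x)$ for some $x$.

(ii) *If $\lambda_{a,b+c}$ is surjective, so is $\lambda_{a,b}$.* Indeed, for every $T\in\operatorname{Hom}_M(L_b,L_{a+b})$ there is then an $x$ with $\lambda_{a+b,c}\circ T=\lambda_{a+b,c}\circ\lambda_{a,b}(x)$, and $\lambda_{a+b,c}$ can be cancelled.

By 5.13, (i), and induction, $\lambda_{a,n/2}$ is surjective for all $a$ and all integers $n\ge1$. Given $b$, choose $n\ge1$ with $n/2\ge\Re b$ and apply (ii) with $c=n/2-b$. ∎

5.19 Theorems 5.3 and 5.17 together prove Theorem 1.3. In particular, the algebraic tensor product and the algebraic internal hom are complete, and every module map $L_b\to L_{a+b}$ is bounded.

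## 6 An application.

6.1 The duality of $L_p$-spaces is an input to the proof in [7]. Here it is a consequence. Let $0<b<1$ and let $\phi$ be a bounded linear functional on $L_b$. For $y\in L_b$, inequality (2) shows that $\phi(ye)\to0$ as projections $e$ decrease to $0$. The bounded functional $m\mapsto\phi(ym)$ on $M$ is therefore completely additive, hence normal [2, Corollary III.3.11]. So it equals $m\mapsto\operatorname{tr}(T(y)m)$ for a unique $T(y)\in L_1$.

By uniqueness $T$ is a module map, and $\|T\|=\|\phi\|$ because $L_1$ is the predual of $M$. Theorem 5.17 gives $x\in L_{1-b}$ with $\phi(y)=\operatorname{tr}(xy)$ for all $y$ and $\|x\|=\|\phi\|$.

## 7 References.

[1] U. Haagerup. $L^p$-spaces associated with an arbitrary von Neumann algebra. Algèbres d'opérateurs et leurs applications en physique mathématique, Colloques Internationaux du CNRS 274 (1979), 175–184.

[2] M. Takesaki. Theory of Operator Algebras I. Springer, 1979.

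[3] M. Terp. $L^p$ spaces associated with von Neumann algebras. Notes, University of Copenhagen, 1981.

[4] T. Fack, H. Kosaki. Generalized $s$-numbers of $\tau$-measurable operators. Pacific Journal of Mathematics 123 (1986), 269–300.

[5] S. Yamagami. Algebraic aspects in modular theory. Publications of the Research Institute for Mathematical Sciences 28 (1992), 1075–1106.

[6] Y. Raynaud, Q. Xu. On subspaces of non-commutative $L_p$-spaces. Journal of Functional Analysis 203 (2003), 149–196. arXiv:math/0307169.

[7] M. Junge, D. Sherman. Noncommutative $L^p$ modules. Journal of Operator Theory 53 (2005), 3–34. arXiv:math/0301044. We use the arXiv numbering; Theorem 1.5 there is Theorem 2.5 in the journal.

[8] D. Pavlov. Algebraic tensor products and internal homs of noncommutative $L_p$-spaces. arXiv:1309.7856 (2013).

[9] J. Alaminos, J. Extremera, M. L. C. Godoy, A. R. Villena. Hyperreflexivity of the space of module homomorphisms between non-commutative $L^p$-spaces. arXiv:2004.11032 (2020).
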